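\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\C}{\mathbf{C}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\x}{\mathbf{x}_{*}}
\newcommand{\Chi}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Uniform concentration for discretely observed\\
ergodic diffusions by time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Galtchouk--Pergamenshchikov concentration
inequality for a scalar ergodic diffusion observed at discrete times.
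Time reversal turns the discretization error of the stationary process into
a sum of stochastic integrals with bounded integrands, so that no moment
inequality for dependent variables is needed. We obtain the original
constants, with a Gaussian tail in place of the mixed Gaussian and
exponential one. The bounds used in kernel estimation of the drift follow.
\end{abstract}

\section{Introduction}\label{sec:In}

Let $(y_t)_{t\ge0}$ solve the stochastic differential equation
\begin{equation}\label{In.1}
\d y_t=S(y_t)\,\d t+\sigma(y_t)\,\d W_t\,,
\end{equation}
where $W$ is a standard Wiener process and the starting point $y_0\in\bbr$ is
fixed. The coefficients $\vartheta=(S,\sigma)$ are unknown, and the process is
observed at the times $t_k=k\delta$, $1\le k\le N=[T/\delta]$.
A kernel estimator of $S(x_0)$ built from these data has the random denominator
$\delta\sum_{k=1}^N\psi_{h,x_0}(y_{t_k})$, where
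\begin{equation}\label{In.2}
\psi_{h,x_0}(y)=\frac1h\,\Psi\Big(\frac{y-x_0}{h}\Big)\,.
\end{equation}
To control it, one needs tail bounds for the deviation
\begin{equation}\label{In.3}
D_T(\phi)=\delta\sum_{k=1}^N\big(\phi(y_{t_k})-\pi_\vartheta(\phi)\big)
\end{equation}
from the invariant law $\pi_\vartheta$. These bounds must be uniform in
$\vartheta$. Moreover, since $h\to0$, their leading term should involve only the
$L^1$ norm of $\phi$, and stronger norms should be multiplied by $\delta$.

Such a bound is Theorem~2.1 of Galtchouk and Pergamenshchikov \cite{GaPe}.
They split $D_T(\phi)$ into a time integral and a discretization error.
The time integral is treated, as in \cite{GaPe07}, through the Poisson equation
and estimates of all moments of $y_t$. The discretization error is treated
through a Burkholder type inequality for dependent variables \cite{DeDo}.
Its coefficients are estimated by a uniform geometric ergodicity theorem, which
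is proved in \cite{GaPe14} by splitting and renewal theory.
The same strategy is followed for multivariate diffusions in \cite{AeStTr}.
For continuous observations see also \cite{AeSt}, and for separately bounded
functionals of geometrically ergodic chains see \cite{DeGo}.
For stationary processes, $L^2$ bounds of order $\delta\sqrt T$ for the
discretization error are obtained in \cite{AlCh} by spectral calculus.

We keep the splitting and the Poisson equation of \cite{GaPe} and replace the
rest. The hard term is $\int w(t)\,\cL_\vartheta\phi(y_t)\,\d t$, where
$\cL_\vartheta$ is the generator and $w$ is a sawtooth function of height
$\delta$. A stationary scalar diffusion is reversible. If we write the It\^o
formula forwards and backwards in time and add the results, this term becomes
the mean of two stochastic integrals with bounded integrands. Ergodicity is then
used only once, to pass from the stationary start to the point $y_0$, and we
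prove it by a short coupling argument. A pathwise inequality replaces the moment
estimates. Apart from basic stochastic calculus, the only result taken from
the literature is the reversibility of one-dimensional diffusions.

The devices themselves are classical. The forward--backward decomposition is due
to Lyons and Zheng \cite{LyZh}; see \cite{Ta} for its use in tail estimates and
\cite{Pe} for a version with time-dependent functions. The coupling is
Doeblin's independent one, measured by a concave function of the distance as in
\cite{ChWa,Eb}. Our contribution is to apply the decomposition to the
discretization error, which makes the theory of dependent sequences unnecessary
here.

Section~\ref{sec:Mr} states the results and Section~\ref{sec:Pa} lists their
constants. Section~\ref{sec:Ci} deals with the time integral,
Section~\ref{sec:Ge} with ergodicity and Section~\ref{sec:Tr} with time
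reversal. The theorems are deduced in Section~\ref{sec:Pr}. The Appendix gives
elementary bounds for the invariant density and the Poisson equation.

\section{Main results}\label{sec:Mr}

Fix $\x\ge1$, $M>0$, $L>1$ and $0<\sigma_{\min}\le\sigma_{\max}$.
Let $\Theta$ be any set of pairs $\vartheta=(S,\sigma)$ such that
$S\in\C^1(\bbr)$, $\sigma$ is Lipschitz,
$\sigma_{\min}\le|\sigma|\le\sigma_{\max}$, and
\begin{equation}\label{Mr.1}
|S|+|\dot S|\le M\ \text{ on }\{|x|\le\x\}\,,\qquad
-L\le\dot S\le-L^{-1}\ \text{ on }\{|x|\ge\x\}\,.
\end{equation}
This covers the class of \cite{GaPe}, whose further conditions on $\dot\sigma$
and $\ddot\sigma$ we do not need. Note that \eqref{Mr.1} implies
\begin{equation}\label{Mr.2}
\operatorname{sign}(x)\,S(x)\le M-L^{-1}(|x|-\x)_+\,.
\end{equation}
Equation \eqref{In.1} has a unique strong solution, and its invariant law
$\pi_\vartheta$ has the density
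\begin{equation}\label{Mr.3}
q_\vartheta(x)=\frac{e^{\wt S(x)}}{Z_\vartheta\,\sigma^2(x)}\,,\qquad
\wt S(x)=\int_0^x\frac{2S(z)}{\sigma^2(z)}\,\d z\,,
\end{equation}
where $Z_\vartheta$ is the normalizing constant. We write $\P_\vartheta$,
$\P_{\vartheta,x}$ and $\P_{\vartheta,\pi}$ for the process started from $y_0$,
from $x$ and from $\pi_\vartheta$, respectively.

Let $\cL_\vartheta\phi=S\dot\phi+\sigma^2\ddot\phi/2$, and denote by
$|\cdot|_1$ and $\|\cdot\|_*$ the norm of $L^1(\bbr)$ and the supremum norm.
For a triple $\nu=(\nu_0,\nu_2,\nu_3)$ of positive numbers put
\[
\cK_\nu=\Big\{\phi\in\C^2(\bbr):\ |\phi|_1\le\nu_0,\ \
\|\dot\phi\|_*\le\nu_2,\ \
\sup_{\vartheta\in\Theta}\|\cL_\vartheta\phi\|_*\le\nu_3\Big\}\,.
\]
The indices are those of \cite{GaPe}, where the class is restricted by two
more bounds, $\nu_1$ and $\nu_4$.

\begin{theorem}\label{Th.1}
Let $T\ge1$, $0<\delta\le1$, $\vartheta\in\Theta$ and $\phi\in\cK_\nu$, and let
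$\varkappa$ and $\gamma$ be given by \eqref{Pa.4}. Then for every $z\ge0$
\begin{equation}\label{Mr.4}
\P_\vartheta\big(|D_T(\phi)|\ge z\sqrt N\big)
\le4\,e^{-z^2\min(\varkappa,\,\gamma^2)}\,.
\end{equation}
In particular,
\begin{equation}\label{Mr.5}
\sup_{T\ge1}\ \sup_{z\ge0}\ \sup_{\phi\in\cK_\nu}\ \sup_{\vartheta\in\Theta}\
e^{z\min(\varkappa z,\,\gamma)}\,
\P_\vartheta\big(|D_T(\phi)|\ge z\sqrt N\big)\le4\,.
\end{equation}
\end{theorem}

\begin{remark}
Theorem~2.1 of \cite{GaPe} is the inequality \eqref{Mr.5} for $z$ above a
threshold $z_0$, with the same $\gamma$ and with the smaller constant
$(1-\delta)\varkappa$ in place of $\varkappa$.
\end{remark}

For the application to kernel estimation we take
\begin{equation}\label{Mr.6}
\delta=\frac1{T\,l_T}\,,\qquad\text{where }\ l_T\to\infty\ \text{ and }\
l_T=o(T^m)\ \text{ for all }m>0\,.
\end{equation}
The next two statements contain Theorems~2.2, 2.3 and Corollary~2.1 of
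\cite{GaPe}.

\begin{theorem}\label{Th.2}
Assume \eqref{Mr.6}, and let $\Psi\in\C^2(\bbr)$ vanish outside $[-2,2]$.
Then for all positive $z^*$, $\gamma^*$ and $m$
\[
\lim_{T\to\infty}T^m\sup_{a\ge z^*/l_T}e^{a\gamma^*l_T}
\sup_{T^{-1/2}\le h\le1}\ \sup_{\vartheta\in\Theta}\,
\P_\vartheta\big(|D_T(\psi_{h,x_0})|\ge aT\big)=0\,.
\]
\end{theorem}

\begin{theorem}\label{Th.3}
Assume \eqref{Mr.6}, and let $\chi_{h,x_0}(y)=h^{-1}\Chi_{\{|y-x_0|\le h\}}$.
If $0<\epsilon_T\to0$ and $\epsilon_T^2\,l_T\to\infty$, then for all $m>0$
\[
\lim_{T\to\infty}T^m\sup_{T^{-1/2}\le h\le1}\ \sup_{\vartheta\in\Theta}\,
\P_\vartheta\big(|D_T(\chi_{h,x_0})|\ge\epsilon_TT\big)=0\,.
\]
\end{theorem}

\section{Parameters}\label{sec:Pa}

We use the constants of \cite[Section~3]{GaPe}, so that the two results can be
compared directly. Put
\[
\beta_1=\frac{2M}{\sigma_{\min}^2}\,,\quad
\beta_2=\frac1{L\sigma_{\max}^2}\,,\quad
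\upsilon_1=e^{\beta_1^2/(4\beta_2)}\,,\quad
\upsilon_2=\upsilon_1\sqrt{\pi/\beta_2}\,,
\]
\begin{equation}\label{Pa.1}
q^*=\frac{\sigma_{\max}^2}{\sigma_{\min}^2}\,\upsilon_1e^{\beta_1\x}\,,\qquad
r=\frac{2\nu_0}{\sigma_{\min}^2}
\big(1+\upsilon_1+q^*(\x+\upsilon_2)\big)e^{\beta_1\x}\,,
\end{equation}
\begin{equation}\label{Pa.2}
\rho=\max\big(|y_0|,\,\sigma_{\max}\sqrt L,\,2(\x+ML)\big)\,,\qquad
\kappa_0=\frac1{108\,r^2(3\rho^2+y_0^2+2\sigma_{\max}^2)}\,.
\end{equation}
Let $R\ge1$ and $\kappa>0$ be any constants for which the ergodicity bound
\eqref{Ge.1} below holds. One may take those of \cite[Theorem~5.1]{GaPe} or
those constructed in Section~\ref{sec:Ge}. Set
\begin{equation}\label{Pa.3}
c_1^*=2e^{\kappa+1}\sqrt{R(1+\rho)/\kappa}\,,\qquad
c_2^*=\sqrt2\,e\,\sigma_{\max}\,,
\end{equation}
\begin{equation}\label{Pa.4}
\varkappa=\frac{9\kappa_0}{64\,\delta}\,,\qquad
\gamma=\frac1{4\delta^{3/2}\max(c_1^*\nu_3,\,c_2^*\nu_2)}\,.
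\end{equation}
Finally, for $T,u>0$ we abbreviate
\begin{equation}\label{Pa.5}
\Lambda_T(u)=\sigma_{\max}\sqrt{2Tu}\,,\qquad
s(u)=\frac{u+\ln\big(R(1+\rho)\big)}{\kappa}\,.
\end{equation}

\section{Continuous observations}\label{sec:Ci}

All stochastic integrals below are estimated by the exponential martingale
inequality. If $H$ is progressively measurable and $|H|\le b$, then for any
initial law
\begin{equation}\label{Ci.1}
\P\Big(\sup_{t\le T}\Big|\int_0^tH_s\,\sigma(y_s)\,\d W_s\Big|
>b\,\Lambda_T(u)\Big)\le2e^{-u}\,.
\end{equation}
Indeed, if $I$ denotes this integral, it suffices to apply Doob's inequality to
$\exp(\pm\lambda I-\lambda^2\langle I\rangle/2)$ with
$\lambda=2u/(b\Lambda_T(u))$.

\begin{proposition}\label{Pr.Ci}
Let $\phi$ be continuous with $|\phi|_1\le\nu_0$, and put
$\wt\phi=\phi-\pi_\vartheta(\phi)$. Then for all $T,u>0$ and
$\vartheta\in\Theta$
\[
\P_\vartheta\Big(\Big|\int_0^T\wt\phi(y_t)\,\d t\Big|
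>2r\rho+3r\Lambda_T(u)\Big)\le4e^{-u}\,.
\]
\end{proposition}

\begin{proof}
Lemma~\ref{Le.A} provides $V\in\C^2(\bbr)$ with $\cL_\vartheta V=\wt\phi$ and
$\|\dot V\|_*\le r$. By the It\^o formula,
\[
\int_0^T\wt\phi(y_t)\,\d t
=V(y_T)-V(y_0)-\int_0^T\dot V(y_t)\sigma(y_t)\,\d W_t\,.
\]
Put $m_t=\int_0^t\sigma(y_s)\,\d W_s$. By \eqref{Mr.2}, $S\le0$ on
$[\rho,\infty)$. If $y_T>\rho$, let $t<T$ be the last time at which $y_t=\rho$;
it exists because $|y_0|\le\rho$. Then $y_T\le\rho+m_T-m_t$. The case
$y_T<-\rho$ is symmetric. Hence
\[
|V(y_T)-V(y_0)|\le r|y_T-y_0|\le2r\rho+2r\sup_{t\le T}|m_t|\,.
\]
It remains to apply \eqref{Ci.1} with $H=1$ and with $H=\dot V(y)$.
\end{proof}

\section{Uniform geometric ergodicity}\label{sec:Ge}

The following estimate is quoted in \cite{GaPe} from \cite{GaPe14}.
It has a direct proof, because two continuous paths on the line cannot change
order without meeting.

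\begin{proposition}\label{Pr.Ge}
There are $R\ge1$ and $\kappa>0$ such that for all $\vartheta\in\Theta$,
$x\in\bbr$, $t\ge0$ and all measurable $g$ with $\|g\|_*\le1$
\begin{equation}\label{Ge.1}
|\E_{\vartheta,x}\,g(y_t)-\pi_\vartheta(g)|\le R\,(1+|x|)\,e^{-\kappa t}\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $Y$ and $Y'$ be independent solutions of \eqref{In.1} started from $x>x'$.
Put $\xi=Y-Y'$, and let $\tau$ be the first zero of $\xi$. By \eqref{Mr.1}, the
drift of $\xi$ before time $\tau$ is at most $A-\xi/L$, where
$A=2\x(M+L^{-1})$. Also $\d\langle\xi\rangle_t\ge2\sigma_{\min}^2\,\d t$.
On $[0,\infty)$ consider the increasing concave function
\[
f(\xi)=\xi+B\,(2-e^{-\beta\xi})\,,\qquad
\beta=\frac{2A}{\sigma_{\min}^2}\,,\qquad B=\frac2\beta\,e^{2AL\beta}\,.
\]
We have $B\le f(\xi)\le\xi+2B$, $\dot f=1+p$ and $\ddot f=-\beta p$, where
$p(\xi)=2e^{\beta(2AL-\xi)}$. So the drift of $f(\xi_t)$ before time $\tau$ is at
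most
\[
\Big(A-\frac\xi L\Big)(1+p)-2Ap\ \le\ A-\frac\xi L-Ap\ \le\
-\frac A2-\frac\xi{4L}\ \le\ -\kappa f(\xi)\,,
\]
with $\kappa=\min\big(1/(4L),\,A/(4B)\big)$. In the middle inequality we used
$p\ge2$ if $\xi\le2AL$, and $p\ge0$ otherwise. Thus
$e^{\kappa(t\wedge\tau)}f(\xi_{t\wedge\tau})$ is a positive supermartingale, and
$Be^{\kappa t}\,\P(\tau>t)\le f(x-x')$. By the strong Markov property, $g(Y_t)$
and $g(Y'_t)$ have the same expectation on $\{\tau\le t\}$. Therefore, for all
$x$ and $x'$,
\[
|\E_{\vartheta,x}\,g(y_t)-\E_{\vartheta,x'}\,g(y_t)|
\le\big(4+2|x-x'|/B\big)e^{-\kappa t}\,.
\]
Integrating in $x'$ with respect to $\pi_\vartheta$ gives \eqref{Ge.1} with
$R=4+2(1+m_*)/B$, where $m_*$ is the first moment bound of Lemma~\ref{Le.A}.
\end{proof}

\section{Time reversal}\label{sec:Tr}

The transition density of a regular one-dimensional diffusion with respect to
its speed measure is symmetric in the two space variables
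\cite[Section~4.11]{ItMc}. For \eqref{In.1} the speed measure is a multiple of
$\pi_\vartheta$. Consequently, under $\P_{\vartheta,\pi}$,
\begin{equation}\label{Tr.1}
(y_{T-t})_{0\le t\le T}\quad\text{has the same law as}\quad
(y_t)_{0\le t\le T}\,.
\end{equation}

\begin{proposition}\label{Pr.Tr}
Let $\vartheta\in\Theta$, $\phi\in\cK_\nu$ and $T,u>0$. Let
$w:[0,T]\to[-\delta,\delta]$ be a nonrandom function of bounded variation, and
put $J=\int_0^Tw(t)\,\cL_\vartheta\phi(y_t)\,\d t$. Then
\begin{align}
\P_{\vartheta,\pi}\big(|J|>\delta\nu_2\Lambda_T(u)\big)&\le4e^{-u}\,,
\label{Tr.2}\\
\P_\vartheta\big(|J|>\delta\nu_2\Lambda_T(u)+\delta\nu_3\min(T,s(u))\big)
&\le5e^{-u}\,.\label{Tr.3}
\end{align}
\end{proposition}

\begin{proof}
For a continuous path $x=(x_t)_{0\le t\le T}$ define
\[
\cM(w,x)=\int_0^Tw(t)\,\d\phi(x_t)-\int_0^Tw(t)\,\cL_\vartheta\phi(x_t)\,\d t\,.
\]
The first integral exists in the Riemann--Stieltjes sense, since $w$ has bounded
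variation. For $x=y$ its Riemann sums also converge to the It\^o integral, so
that almost surely
\begin{equation}\label{Tr.4}
\cM(w,y)=\int_0^Tw(t)\,\dot\phi(y_t)\,\sigma(y_t)\,\d W_t\,.
\end{equation}
Now replace $w$ and $y$ by $\check w(t)=w(T-t)$ and $\check y_t=y_{T-t}$.
The first integral in $\cM$ changes sign and the second does not. Hence
\[
J=-\tfrac12\big(\cM(w,y)+\cM(\check w,\check y)\big)\,.
\]
By \eqref{Tr.1}, under $\P_{\vartheta,\pi}$ the variable
$\cM(\check w,\check y)$ has the law of $\cM(\check w,y)$, which is again of the
form \eqref{Tr.4}. So \eqref{Ci.1} applies to both terms with $b=\delta\nu_2$.
This proves \eqref{Tr.2}.

To prove \eqref{Tr.3}, write $s=s(u)$. The integrand of $J$ is bounded by
$\delta\nu_3$. Thus we may assume that $s<T$, and then the interval $[0,s]$
contributes at most $\delta\nu_3s$. Put
\[
g(x)=\P_{\vartheta,x}\Big(\Big|\int_0^{T-s}w(s+t)\,\cL_\vartheta\phi(y_t)\,\d t
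\Big|>\delta\nu_2\Lambda_T(u)\Big)\,.
\]
By \eqref{Tr.2}, $\pi_\vartheta(g)\le4e^{-u}$. By the Markov property and
\eqref{Ge.1}, the probability in \eqref{Tr.3} is at most
\[
\E_\vartheta\,g(y_s)\le\pi_\vartheta(g)+R(1+\rho)e^{-\kappa s}\le5e^{-u}\,.
\qedhere
\]
\end{proof}

\section{Proofs}\label{sec:Pr}

\subsection{Proof of Theorem~\ref{Th.1}}

Put $\bar T=N\delta$, so that $1/2\le\bar T\le T$. Let $w(t)=t-t_{k-1}$ for
$t_{k-1}<t\le t_k$, where $t_0=0$ and $w(0)=0$. Integration by parts gives
\[
\delta\,\phi(y_{t_k})=\int_{t_{k-1}}^{t_k}\phi(y_t)\,\d t
+\int_{t_{k-1}}^{t_k}w(t)\,\d\phi(y_t)\,.
\]
Summing over $k$ and using the It\^o formula, we get
\[
D_T(\phi)=\int_0^{\bar T}\wt\phi(y_t)\,\d t
+\int_0^{\bar T}w(t)\,\cL_\vartheta\phi(y_t)\,\d t
+\int_0^{\bar T}w(t)\,\dot\phi(y_t)\,\sigma(y_t)\,\d W_t\,.
\]
The three terms are bounded by Proposition~\ref{Pr.Ci}, by \eqref{Tr.3} and by
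\eqref{Ci.1}, respectively. Hence for every $u>0$, with probability at least
$1-11e^{-u}$,
\begin{equation}\label{Pr.1}
|D_T(\phi)|\le2r\rho+(3r+2\delta\nu_2)\,\Lambda_{\bar T}(u)
+\delta\nu_3\min\big(\bar T,s(u)\big)\,.
\end{equation}

It remains to compare constants. Let $u=z^2\min(\varkappa,\gamma^2)$. We may
assume that $u\ge\ln4>1$, since otherwise \eqref{Mr.4} is trivial. We use
\eqref{Pr.1} at the level $2u$, where it fails with probability at most
$11e^{-2u}\le4e^{-u}$. Put $U=\sqrt{\bar Tu}\ge1/\sqrt2$. Then
\[
\Lambda_{\bar T}(2u)=2\sigma_{\max}U\,,\qquad
s(2u)\le3uR(1+\rho)/\kappa\le(c_1^*)^2u\,,
\]
so that $\min(\bar T,s(2u))\le\sqrt{\bar Ts(2u)}\le c_1^*U$. Since $2\le3U$,
$\sigma_{\max}\le\rho$ and $2\sigma_{\max}\le c_2^*$, the right-hand side of
\eqref{Pr.1} is at most
\[
9r\rho\,U+3\delta\max(c_1^*\nu_3,\,c_2^*\nu_2)\,U\,.
\]
By \eqref{Pa.2} and \eqref{Pa.4}, $\varkappa\le(48r\rho)^{-2}\delta^{-1}$.
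Thus $u\le\varkappa z^2$ and $u\le\gamma^2z^2$ give, respectively,
\[
r\rho\,U\le\frac{z\sqrt N}{48}\,,\qquad
\delta\max(c_1^*\nu_3,\,c_2^*\nu_2)\,U\le\frac{z\sqrt N}4\,.
\]
As $9/48+3/4<1$, we obtain \eqref{Mr.4}.

If $\gamma z\ge1$, then $\gamma^2z^2\ge\gamma z$, and the bound in \eqref{Mr.5}
follows from \eqref{Mr.4}. If $\gamma z<1$, it holds because $e<4$. \qed

\subsection{Proof of Theorem~\ref{Th.2}}

Let $T^{-1/2}\le h\le1$, with $T\ge1$ so large that $\delta\le1$. Consider any
kernel $\Psi\in\C^2(\bbr)$ that vanishes outside $[-2,2]$ and satisfies
\begin{equation}\label{Pr.2}
|\Psi|_1\le\nu_0\,,\qquad\|\dot\Psi\|_*+\|\ddot\Psi\|_*\le l_T\,.
\end{equation}
On the support of $\psi_{h,x_0}$ we have $|S|\le M_1=M+L(|x_0|+2)$. Hence
$\psi_{h,x_0}\in\cK_\nu$ with
\[
\delta\nu_2=\frac{\delta\,l_T}{h^2}\le1\,,\qquad
\delta\nu_3=(M_1+\sigma_{\max}^2)\frac{\delta\,l_T}{h^3}
\le(M_1+\sigma_{\max}^2)\sqrt T\,.
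\]
The right-hand side of \eqref{Pr.1} is therefore less than $C\sqrt T(1+u)$,
where $C$ depends only on $\nu_0$, $x_0$, $y_0$ and $\Theta$. Consequently, for
all $a>0$,
\begin{equation}\label{Pr.3}
\P_\vartheta\big(|D_T(\psi_{h,x_0})|\ge aT\big)\le11\,e^{1-a\sqrt T/C}\,.
\end{equation}
For large $T$ a fixed kernel satisfies \eqref{Pr.2}, and
$\gamma^*l_T\le\sqrt T/(2C)$. The expression in the theorem is then at most
$11\,T^m\exp\big(1-z^*\sqrt T/(2Cl_T)\big)$, which tends to zero. \qed

\subsection{Proof of Theorem~\ref{Th.3}}

Put $\eta=\epsilon_T/(4q^*)$, and let $T$ be so large that $\eta\le1/2$.
Choose $\Psi^\pm\in\C^2(\bbr)$ with
\[
\Chi_{[-1+\eta,\,1-\eta]}\le\Psi^-\le\Chi_{[-1,1]}\le\Psi^+
\le\Chi_{[-1-\eta,\,1+\eta]}
\]
whose first two derivatives are $O(\eta^{-2})$. Since
$\epsilon_T^2l_T\to\infty$, both kernels satisfy \eqref{Pr.2} with $\nu_0=3$ for
large $T$. Let $\psi^\pm$ be the corresponding functions \eqref{In.2}. By
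Lemma~\ref{Le.A},
$|\pi_\vartheta(\psi^\pm)-\pi_\vartheta(\chi_{h,x_0})|\le2\eta q^*=\epsilon_T/2$.
Hence
\[
D_T(\psi^-)-\epsilon_TT/2\le D_T(\chi_{h,x_0})\le D_T(\psi^+)+\epsilon_TT/2\,.
\]
By \eqref{Pr.3}, the probability in the theorem is at most
$22\exp\big(1-\epsilon_T\sqrt T/(2C)\big)$. This is $o(T^{-m})$, because
$\epsilon_T\ge l_T^{-1/2}$ for large $T$. \qed

\appendix
\section{Appendix}\label{sec:A}

\subsection{Bounds for the invariant density and the Poisson equation}

The bounds $q^*$ and $r$ below are those of \cite[Appendix]{GaPe}.
We derive both from a single inequality.

\begin{lemma}\label{Le.A}
For every $\vartheta\in\Theta$ we have $q_\vartheta\le q^*$, and
$m_*=\sup_{\vartheta\in\Theta}\int|x|\,q_\vartheta(x)\,\d x$ is finite.
If $\phi$ is continuous and $|\phi|_1\le\nu_0$, then the equation
$\cL_\vartheta V=\wt\phi$ has a solution $V\in\C^2(\bbr)$ with
$\|\dot V\|_*\le r$.
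\end{lemma}

\begin{proof}
Write $q=q_\vartheta$. The assumptions on $(S,\sigma)$ are invariant under
reflection of the line, so it is enough to prove the estimates on $[0,\infty)$.
There \eqref{Mr.2} gives $2S(z)/\sigma^2(z)\le\beta_1-2\beta_2(z-\x)_+$.
Hence, by \eqref{Mr.3}, for $x,t\ge0$
\begin{equation}\label{A.1}
\frac{q(x+t)}{\sigma^2(x)\,q(x)}\le\frac{G(t)}{\sigma_{\min}^2}\,,\qquad
G(t)=e^{\beta_1t-\beta_2(t-\x)_+^2}\,.
\end{equation}
Completing the square, we find
\[
\sup_{t\ge0}G(t)=\upsilon_1e^{\beta_1\x}\,,\qquad
\int_0^\infty G(t)\,\d t\le(\x+\upsilon_2)\,e^{\beta_1\x}\,.
\]
For $0\le x\le1$ and $y\ge0$ we have $q(y)\le q^*q(x)$. This follows from
\eqref{A.1} if $y\ge x$, and from $|\wt S(y)-\wt S(x)|\le\beta_1$ if $y<x$.
Integrating over $x\in[0,1]$ gives $q(y)\le q^*$. Then \eqref{A.1} with $x=0$
gives $q\le q^*(\sigma_{\max}/\sigma_{\min})^2\,G$, whence $m_*<\infty$.

Finally, let $V$ be a primitive of
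\[
v(x)=\frac2{\sigma^2(x)q(x)}\int_{-\infty}^x\wt\phi(y)q(y)\,\d y
=-\frac2{\sigma^2(x)q(x)}\int_x^\infty\wt\phi(y)q(y)\,\d y\,.
\]
Since $(\sigma^2q)'=2Sq$, we have $v\in\C^1(\bbr)$ and
$Sv+\sigma^2\dot v/2=\wt\phi$. Reflection exchanges the two formulas for $v$.
For $x\ge0$ the second one, together with \eqref{A.1} and
$|\pi_\vartheta(\phi)|\le q^*\nu_0$, yields
\[
|v(x)|\le\frac2{\sigma_{\min}^2}\int_0^\infty
\big(|\phi(x+t)|+q^*\nu_0\big)G(t)\,\d t\le r\,.\qedhere
\]
\end{proof}

\end{document}
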